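\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\dTop}{\mathbf{dTop}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\times}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Moore flows up to homotopy equivalence}
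\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaucher proved that, for a reparametrization category $\cP$, the q-model categories of $\cP$-flows and of flows are Quillen equivalent. We prove that the same adjunction is a Quillen equivalence for the h-model structures, whose weak equivalences induce genuine homotopy equivalences on the spaces of execution paths. Among the three axioms of a reparametrization category, only the contractibility of the spaces of maps is needed, and this axiom is also necessary. The q-model and m-model versions hold exactly when these spaces are weakly contractible. As an application, the h-model categories of multipointed $d$-spaces and of flows are connected by a zigzag of Quillen equivalences.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Presentation}

A flow is a small semicategory enriched over topological spaces. It models the states and the execution paths of a concurrent process. In a $\cP$-flow, each execution path also has a length, which is an object of a topologically enriched semimonoidal category $\cP$, and the maps of $\cP$ act by reparametrization. In \cite{Moore1}, $\cP$ is required to be a \emph{reparametrization category}:
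\begin{enumerate}[label=(R\arabic*)]
\item the semimonoidal structure is strict;
\item every space $\cP(\ell,\ell')$ is contractible;
\item every map with target $\ell_1\ot\ell_2$ is of the form $\phi_1\ot\phi_2$, where $\phi_i$ has target $\ell_i$.
\end{enumerate}
The two main examples have the positive real numbers as objects. The maps from $\ell$ to $\ell'$ are the increasing homeomorphisms $[0,\ell]\to[0,\ell']$ for the category $\cG$, and the nondecreasing continuous surjections for the category $\cM$. The tensor product is concatenation.

A flow $X$ determines a $\cP$-flow $\MM X$ on which reparametrizations act trivially. The functor $\MM$ has a left adjoint $\MM_!$. The main theorem of \cite{Moore1}, Theorem~10.9 there, says that $\MM_!\dashv\MM$ is a Quillen equivalence between the q-model structures. For $\cP=\cG$ and $\cP=\cM$, the q-model category of $\cP$-flows is in turn Quillen equivalent to that of multipointed $d$-spaces, by \cite[Theorem~8.1]{Moore2} and \cite[Theorem~14]{Moore3}.

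The q-model structures only see the weak homotopy types of the spaces of execution paths. The same is true of the mixed structures, or m-model structures, to which these theorems extend formally. The h-model structures see the actual homotopy types. They are constructed in \cite{QHM} for flows and multipointed $d$-spaces, and in \cite{Regular,Directed} for $\cG$-flows and $\cM$-flows, where they serve to compare realizations of precubical sets. To our knowledge, no Quillen equivalence between these h-model categories was known. The proofs of \cite{Moore1,Moore2,Moore3} are inductions over cell decompositions, and no such description of the h-cofibrant objects is available (see the introduction of \cite{QHM}).

Our main result is the following.

\begin{thm}[Theorem~\ref{main}]\label{introA}
Let $\cP$ be a nonempty small enriched semimonoidal category. None of {\rm(R1)}, {\rm(R2)}, {\rm(R3)} is assumed. The adjunction $\MM_!\dashv\MM$ between $\cP$-flows and flows is a Quillen equivalence
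\begin{enumerate}
\item for the h-model structures if and only if all spaces $\cP(\ell,\ell')$ are contractible;
\item for the q-model structures, or for the m-model structures, if and only if all spaces $\cP(\ell,\ell')$ are weakly contractible.
\end{enumerate}
In particular, for every reparametrization category, it is a Quillen equivalence for all three model structures.
\end{thm}

Thus the h-model statement implies the q-model statement. The converse fails (Example~\ref{long}). Theorem~\ref{introA} is a case of a necessary and sufficient criterion for an arbitrary map of coloured non-symmetric operads without constants (Theorem~\ref{criterion}). We use it to obtain the whole zigzag of \cite{Moore1,Moore2,Moore3} for the h-model structures.

\begin{thm}[Theorem~\ref{dspace}]\label{introB}
For $\cP=\cG$ and for $\cP=\cM$, the functors
\[
\cP\dTop\xrightarrow{\ \MM^{\cP}\ }\cP\Flow\xleftarrow{\ \MM\ }\Flow
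\]
are right Quillen equivalences between the h-model structures.
\end{thm}

As a consequence, the spaces of execution paths of an h-cofibrant multipointed $d$-space are homotopy equivalent to their quotients by reparametrization (Corollary~\ref{trace}). This was proved for q-cofibrant objects in \cite[Theorem~16]{Moore3}. For general directed spaces, the quotient map need not even be a weak homotopy equivalence \cite{Trace}.

\subsection*{Outline of the paper}

\begin{itemize}[leftmargin=*]
\item Section~\ref{sec-top} collects the facts about spaces and model categories which are needed.
\item Section~\ref{sec-operad} introduces flows over a coloured operad, and their three model structures.
\item Section~\ref{sec-bar} studies the unit of the change of operad adjunction. Cell decompositions are replaced by the fact that an h-cofibrant object is a homotopy retract of its bar construction.
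\item Section~\ref{sec-main} proves Theorem~\ref{introA} and gives examples.
\item Section~\ref{sec-W} constructs an explicit h-cofibrant replacement of $\MM X$ when $\cP$ is $\cG$ or $\cM$.
\item Section~\ref{sec-N} realizes it as a multipointed $d$-space and computes the resulting spaces of execution paths.
\item Section~\ref{sec-dspace} proves Theorem~\ref{introB}.
\end{itemize}

\subsection*{Notations, conventions and prerequisites}

Our references are \cite{AR} for locally presentable categories and \cite{Hovey,Hirschhorn} for model categories. Enriched means enriched over spaces. We write $I=[0,1]$. The letter $r$ stands for one of $q,m,h$. The Quillen equivalences of \cite{Moore1,Moore2,Moore3} are not used in the proofs.

\subsection*{History of the ideas}

For weak homotopy equivalences, the sufficiency part of Theorem~\ref{criterion} is a rectification theorem of a well-known kind \cite{BM,Muro,PS}. The contribution of this paper lies in the case $r=h$. The monadic bar construction and the addition of a whisker to a badly placed unit are taken from May \cite{May}. The study of algebraic structures up to genuine homotopy equivalence, and the $W$-construction, are due to Boardman and Vogt \cite{BV}.

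Sections~\ref{sec-W} and~\ref{sec-N} are a directed counterpart of the relation between the $W$-construction, classifying spaces and Moore loops studied by Vogt \cite{Vogt}. Keeping track of a length function in order to get an adjoint of the Moore loop functor is an idea of Fiedorowicz \cite{Fie}. Looking at a labelled configuration through a small window goes back to Segal \cite{Segal}. Splitting an execution path into a preferred path and a reparametrization is the principle of the naturalizations of \cite{Raussen,Moore3}.

\section{Reminder about spaces and model categories}\label{sec-top}

As in \cite{Moore1}, $\Top$ denotes either the category of $\Delta$-generated spaces or that of $\Delta$-Hausdorff $\Delta$-generated spaces. We use the following facts; see \cite[Section~2]{Moore1} and \cite[Section~4]{QHM}.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $\Top$ is locally presentable and cartesian closed, with internal hom $\TOP(-,-)$. A set map between objects of $\Top$ is continuous as soon as its composite with every continuous path is continuous.
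\item Let $Z\in\Top$ and let $K\subset K'$ be a pair of compact polyhedra. The product $Z\p K'$, the pushouts along $Z\p K\subset Z\p K'$, and the colimits of sequences of such pushouts are the same in $\Top$ as in general topological spaces.
\item $\Top$ has three accessible model structures $\Top_q,\Top_m,\Top_h$. The weak equivalences, called \emph{$r$-equivalences}, are the weak homotopy equivalences for $r=q,m$ and the homotopy equivalences for $r=h$. The fibrations are the Serre fibrations for $r=q$ and the Hurewicz fibrations for $r=m,h$. These structures are monoidal for the binary product. Every space is $r$-fibrant and h-cofibrant, and every q-cofibration is an h-cofibration.
\end{enumerate}

In particular, $\Top_h$ is a simplicial model category. The $r$-equivalences are closed under coproducts and under product with a fixed space. They are the maps which become invertible in the homotopy category of $\Top_r$, where homotopic maps become equal. Hence a retract up to homotopy of an $r$-equivalence is an $r$-equivalence. Finally, since $\Top$ is cartesian closed, the geometric realization of simplicial spaces preserves finite products.

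\begin{lem}\label{real}
Let $Y_\bullet\to Z_\bullet$ be a levelwise $r$-equivalence between simplicial spaces which are Reedy cofibrant with respect to $\Top_h$. Then $|Y_\bullet|\to|Z_\bullet|$ is an $r$-equivalence.
\end{lem}

\begin{proof}
In a simplicial model category, realization preserves weak equivalences between Reedy cofibrant simplicial objects, and the Bousfield--Kan map $\hocolim Y_\bullet\to|Y_\bullet|$ is a weak equivalence for such objects \cite[Sections~18.6 and~18.7]{Hirschhorn}. Apply this to $\Top_h$. The first fact settles the case $r=h$. The second reduces the other cases to the same statement for $\hocolim$. The Bousfield--Kan homotopy colimit is built by attaching spaces $Z\p\Delta^n$ along $Z\p\partial\Delta^n$, so by (T2) it agrees with the one of general topological spaces. The latter preserves objectwise weak homotopy equivalences, without any cofibrancy hypothesis, by \cite[Appendix~A]{DI}.
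\end{proof}

All objects of the model categories below are fibrant. In this situation, \cite[Corollary~1.3.16]{Hovey} reads as follows.

\begin{prop}\label{QE}
A Quillen adjunction is a Quillen equivalence if and only if the right adjoint reflects weak equivalences and the unit is a weak equivalence at every cofibrant object.
\end{prop}

\section{Flows over a coloured operad}\label{sec-operad}

In this paper, an \emph{operad} $\cO$ is a coloured non-symmetric operad in $\Top$ without constants. It consists of a set $C$ of colours, spaces of operations $\cO(c_1,\dots,c_n;c)$ for $n\geq1$, identities $\id_c\in\cO(c;c)$, and continuous substitution maps $(\theta,\theta_1,\dots,\theta_n)\mapsto\theta(\theta_1,\dots,\theta_n)$ which are associative and unital. A map of operads may change the set of colours.

A \emph{$C$-graph} $G$ consists of a set of states $G^0$ and of spaces $\PP^c_{\alpha,\beta}G$ for $\alpha,\beta\in G^0$ and $c\in C$. A map $g:G\to G'$ consists of a set map $G^0\to G'^0$ and of continuous maps $\PP^c_{\alpha,\beta}G\to\PP^c_{g\alpha,g\beta}G'$, called its \emph{components}. The operad $\cO$ defines a monad $T$ on $C$-graphs by $(TG)^0=G^0$ and
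\begin{equation}\label{monad}
\PP^c_{\alpha,\beta}TG=\coprod_{n\geq1}\ \coprod_{\substack{c_1,\dots,c_n\in C\\ \alpha=\alpha_0,\alpha_1,\dots,\alpha_n=\beta}}\cO(c_1,\dots,c_n;c)\p\prod_{i=1}^n\PP^{c_i}_{\alpha_{i-1},\alpha_i}G .
\end{equation}
Its multiplication is given by substitution, and its unit $\iota$ by the identities.

\begin{defn}
An \emph{$\cO$-flow} is a $T$-algebra. The category of $\cO$-flows is denoted by $\cO\Flow$, and the free $\cO$-flow on $G$ by $FG$. A map of $C$-graphs or of $\cO$-flows is an \emph{$r$-fibration} if its components are $r$-fibrations. It is an \emph{$r$-equivalence} if it is bijective on states and its components are $r$-equivalences.
\end{defn}

\begin{nota}
For an $\cO$-flow $X$ and a space $K$, let $\{K,X\}$ be the $\cO$-flow with set of states $X^0$, spaces $\TOP(K,\PP^c_{\alpha,\beta}X)$ and pointwise operations. A \emph{homotopy} between two maps $Y\to X$ is a map $Y\to\{I,X\}$ whose evaluations at $0$ and $1$ are these two maps.
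\end{nota}

\begin{prop}\label{model}
The category $\cO\Flow$ is locally presentable. The $r$-equivalences and the $r$-fibrations define a model structure on it, called the $r$-model structure, in which all objects are fibrant. Every $r$-cofibrant $\cO$-flow is h-cofibrant.
\end{prop}

\begin{proof}
We follow the method of \cite{QHM}. By \cite[Theorem~5.4]{QHM} applied to $\Top_r^C$, the category of $C$-graphs is locally presentable, and its $r$-equivalences and $r$-fibrations define an accessible model structure with all objects fibrant. The monad $T$ is built from coproducts, products with fixed spaces and finite fibre products over the set of states. It is therefore accessible, and $\cO\Flow$ is locally presentable by \cite[2.78]{AR}.

An accessible model structure with all objects fibrant lifts along a right adjoint between locally presentable categories, provided that the diagonal factors functorially as a weak equivalence followed by a fibration (\cite{HKRS,GKR}, in the form of \cite[Theorem~2.1]{QHM}). The factorization $X\to\{I,X\}\to X\p X$ has this property. The last assertion holds because a trivial h-fibration is a trivial $r$-fibration.
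\end{proof}

Let $\cP$ be a small enriched semimonoidal category, that is, a small enriched category with an enriched functor $\ot:\cP\p\cP\to\cP$ and an associator $a$ satisfying the pentagon axiom. The description of $\cP$-flows in \cite[Section~6]{Moore1} makes sense in this generality.

\begin{defn}
A \emph{$\cP$-flow} $X$ consists of a set $X^0$, of enriched presheaves $\ell\mapsto\PP^\ell_{\alpha,\beta}X$ on $\cP$, whose action is written $x.\phi$, and of continuous maps
\[
*:\PP^{\ell}_{\alpha,\beta}X\p\PP^{\ell'}_{\beta,\gamma}X\longrightarrow\PP^{\ell\ot\ell'}_{\alpha,\gamma}X
\]
such that $(x.\phi)*(y.\psi)=(x*y).(\phi\ot\psi)$ and $(x*y)*z=(x*(y*z)).a$. A \emph{flow} is a $\cP$-flow for the terminal category $\cP$.
\end{defn}

Let $\cO_\cP$ be the operad whose colours are the objects of $\cP$, with
\[
\cO_\cP(\ell_1,\dots,\ell_n;\ell)=\cP(\ell,\ell_1\ot\dots\ot\ell_n).
\]
Iterated products are bracketed from the left. The substitution $\psi(\psi_1,\dots,\psi_n)$ is $(\psi_1\ot\dots\ot\psi_n)\psi$ followed by the rebracketing isomorphism. It is associative by Mac Lane's coherence theorem for associators.

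\begin{prop}\label{same}
The categories $\cP\Flow$ and $\cO_\cP\Flow$ are isomorphic, by an isomorphism which does not change the underlying graphs.
\end{prop}

\begin{proof}
On a $\cP$-flow, let $\psi$ act by $(x_1,\dots,x_n)\mapsto(x_1*\dots*x_n).\psi$. Conversely, on an $\cO_\cP$-flow, the unary operations give the presheaf structures, and the operations $\id_{\ell\ot\ell'}\in\cO_\cP(\ell,\ell';\ell\ot\ell')$ give $*$. The two axioms for $*$ are equalities between substitutions in $\cO_\cP$. These constructions are mutually inverse because every operation is a unary operation applied to an iterate of these binary ones.
\end{proof}

Proposition~\ref{model} thus gives three model structures on $\cP\Flow$. In the cases treated in \cite{Moore1,QHM,Regular,Directed}, they are the model structures constructed there, since the weak equivalences and the fibrations are the same.

\section{Change of operad and bar construction}\label{sec-bar}

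Fix a map of operads $f:\cO\to\cO'$, with sets of colours $C$ and $C'$. The restriction functor $f^*:\cO'\Flow\to\cO\Flow$ keeps the states and is given by $\PP^c_{\alpha,\beta}f^*Y=\PP^{fc}_{\alpha,\beta}Y$. It preserves limits and sufficiently filtered colimits, which are computed on graphs. So it has a left adjoint $f_!$ \cite[1.66]{AR}. The unit is denoted by $\eta$. Since $f^*$ preserves $r$-fibrations and $r$-equivalences, $f_!\dashv f^*$ is a Quillen adjunction for each $r$. Note that $f^*\{K,Y\}=\{K,f^*Y\}$.

The functor $X\mapsto X^0$ has a right adjoint, which puts a singleton in every $\PP^c_{\alpha,\beta}$, and $f^*$ commutes with these right adjoints. Hence $\eta$ is bijective on states, and we identify $(f_!X)^0$ with $X^0$.

By composition of adjunctions, $f_!FG$ is the free $\cO'$-flow on the $C'$-graph whose space of colour $d$ from $\alpha$ to $\beta$ is $\coprod_{fc=d}\PP^c_{\alpha,\beta}G$. The graph $T'G$ underlying $f^*f_!FG$ is therefore given by
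\begin{equation}\label{monad2}
\PP^c_{\alpha,\beta}T'G=\coprod_{n\geq1}\ \coprod_{\substack{c_1,\dots,c_n\in C\\ \alpha=\alpha_0,\alpha_1,\dots,\alpha_n=\beta}}\cO'(fc_1,\dots,fc_n;fc)\p\prod_{i=1}^n\PP^{c_i}_{\alpha_{i-1},\alpha_i}G .
\end{equation}
The unit $\eta_{FG}$ is the map from \eqref{monad} to \eqref{monad2} induced by $f$.

\begin{defn}
The map $f$ is a \emph{local $r$-equivalence} if all maps $\cO(c_1,\dots,c_n;c)\to\cO'(fc_1,\dots,fc_n;fc)$ are $r$-equivalences. The operad $\cO$ is \emph{well-pointed} if all inclusions $\{\id_c\}\subset\cO(c;c)$ are h-cofibrations. An $\cO$-flow $X$ is \emph{dominated} by $Y$ if there are maps $s:X\to Y$ and $e:Y\to X$ and a homotopy between $es$ and $\id_X$.
\end{defn}

\begin{lem}\label{dom}
If $X$ is dominated by $Y$ and $\eta_Y$ is an $r$-equivalence, then so is $\eta_X$.
\end{lem}

\begin{proof}
Homotopic maps agree on states, so $es$ is the identity on states. Compose the homotopy with $\{I,\eta_X\}$ to get a map $X\to f^*\{I,f_!X\}$. Its adjoint is a homotopy between $f_!(e)f_!(s)$ and the identity of $f_!X$. By naturality of $\eta$, the component of $\eta_X$ at $(\alpha,\beta,c)$ is then a retract up to homotopy of the component of $\eta_Y$ at $(s\alpha,s\beta,c)$.
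\end{proof}

Let $Y_\bullet$ be a simplicial $\cO$-flow whose simplicial set of states is constant. Since realization preserves finite products, the spaces $|\PP^c_{\alpha,\beta}Y_\bullet|$ form an $\cO$-flow $|Y_\bullet|$.

\begin{lem}\label{commute}
There is an isomorphism $f_!|Y_\bullet|\cong|f_!Y_\bullet|$ which identifies $\eta_{|Y_\bullet|}$ with $|\eta_{Y_\bullet}|$.
\end{lem}

\begin{proof}
Let $Z$ be an $\cO$-flow. Maps of graphs $|Y_\bullet|\to Z$ correspond to simplicial maps of graphs $Y_\bullet\to\{\Delta^\bullet,Z\}$. Realization preserves finite products, so any finite tuple of points of the spaces of $|Y_\bullet|$ is represented in a single degree $n$ with a single point of $\Delta^n$. Hence the first map respects the operations if and only if the second one does. The same holds for $\cO'$. For an $\cO'$-flow $Z$, we obtain natural bijections between the maps
\[
|f_!Y_\bullet|\to Z,\qquad f_!Y_\bullet\to\{\Delta^\bullet,Z\},\qquad Y_\bullet\to\{\Delta^\bullet,f^*Z\},\qquad|Y_\bullet|\to f^*Z .
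\]
They take the identity of $|f_!Y_\bullet|$ to $|\eta_{Y_\bullet}|$.
\end{proof}

The \emph{bar construction} of an $\cO$-flow $X$ is the simplicial $\cO$-flow $B_nX=FT^nX$ of \cite[Section~9]{May}. Its faces come from the multiplication of $T$ and from its action on $X$. Its degeneracies are the maps $FT^i\iota T^{n-i}$. Let $BX=|B_\bullet X|$. We shall not need to know whether $BX$ is cofibrant.

\begin{prop}\label{bardom}
Every h-cofibrant $\cO$-flow $X$ is dominated by $BX$.
\end{prop}

\begin{proof}
On underlying graphs, $\iota$ provides an extra degeneracy for the augmented simplicial object $B_\bullet X\to X$. So the augmentation $e:BX\to X$ is an h-equivalence. Let $Q$ be the pullback of $e$ and of the evaluation $\{I,X\}\to X$ at $0$. Evaluation at $1$ gives a map $Q\to X$. It is bijective on states, and its components are the mapping path fibrations of the components of $e$. It is therefore a trivial h-fibration, and it has a section. A section consists of a map $s:X\to BX$ and of a homotopy between $es$ and $\id_X$.
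\end{proof}

\begin{prop}\label{reedy}
If $\cO$ is well-pointed, then for every $\cO$-flow $X$, the simplicial spaces $\PP^c_{\alpha,\beta}B_\bullet X$ and $\PP^c_{\alpha,\beta}f^*f_!B_\bullet X$ are Reedy cofibrant with respect to $\Top_h$.
\end{prop}

\begin{proof}
In degree $n$, these spaces are $Z_n=\PP^c_{\alpha,\beta}HT^nX$, with $H=T$ or $H=T'$. The degeneracies insert $\iota$ to the right of $H$. Iterating \eqref{monad} and \eqref{monad2} gives
\[
Z_n=\coprod_\tau K_\tau\p A_{\tau,1}\p\dots\p A_{\tau,n}.
\]
Here $\tau$ runs over the planar rooted trees with levels $0,\dots,n$ of vertices, with edges coloured by $C$, root edge of colour $c$, and leaves labelled by consecutive pairs of states going from $\alpha$ to $\beta$. The space $A_{\tau,j}$ is the product of the spaces of operations of $\cO$ at the vertices of level $j$. The space $K_\tau$ is the product of the space of operations at the root vertex, taken in $\cO$ or in $\cO'$, and of the spaces of $X$ at the leaves.

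Call the level $j$ trivial if each of its vertices has exactly one input, of the same colour as its output. Let $A^0_{\tau,j}\subset A_{\tau,j}$ consist of the tuple of identities if the level $j$ is trivial, and let it be empty otherwise. In both cases the inclusion is an h-cofibration, by (T3) and the hypothesis.

The surjections with source $[n]$ in the simplex category form a cube. It is indexed by the subsets $J\subset\{1,\dots,n\}$, the corresponding degeneracy inserting identities at the levels outside $J$. Deleting these levels is a bijection from the trees in which they are trivial to the trees indexing $Z_{|J|}$. So this degeneracy identifies $Z_{|J|}$ with
\[
\coprod_\tau K_\tau\p\prod_{j\in J}A_{\tau,j}\p\prod_{j\notin J}A^0_{\tau,j},
\]
compatibly with the inclusions of subsets. The latching object is the colimit over the proper subsets $J$. The latching map is thus the coproduct over $\tau$ of the products of $K_\tau$ with the pushout product of the maps $A^0_{\tau,j}\to A_{\tau,j}$. It is an h-cofibration by (T3).
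\end{proof}

\begin{thm}\label{unit}
Suppose that $\cO$ is well-pointed and that $f$ is a local $r$-equivalence. Then $\eta_X$ is an $r$-equivalence for every h-cofibrant $\cO$-flow $X$.
\end{thm}

\begin{proof}
By \eqref{monad} and \eqref{monad2}, the unit is an $r$-equivalence at every free $\cO$-flow, in particular at every $B_nX$. By Proposition~\ref{reedy}, Lemma~\ref{real} and Lemma~\ref{commute}, it is an $r$-equivalence at $BX$. Proposition~\ref{bardom} and Lemma~\ref{dom} complete the proof.
\end{proof}

\section{Comparison of flows and $\cP$-flows}\label{sec-main}

The axioms of a reparametrization category say nothing about the position of the identities in the spaces of maps. The next lemma, an operadic form of the whisker construction of \cite[Appendix]{May}, removes the need for such a hypothesis.

\begin{lem}\label{whisker}
For every operad $\cO$, there are a well-pointed operad $\cO^w$ and a local h-equivalence $\rho:\cO^w\to\cO$ which is the identity on colours.
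\end{lem}

\begin{proof}
Let $\cO^w(c;c)$ be obtained from $\cO(c;c)$ by attaching a copy of $I$, the whisker, with $0$ glued to $\id_c$. The other spaces of operations are unchanged. Let $\rho$ collapse each whisker to $\id_c$. It is a homotopy equivalence on each space.

The composite of two points of the same whisker is defined to be their product in $I$. Every other substitution is computed by applying $\rho$ to all entries and substituting in $\cO\subset\cO^w$. The two rules agree when one of two whisker points is $0$. Substitution is thus well defined, and it is continuous by cartesian closedness. The ends $1$ of the whiskers are identities. If all entries of an iterated substitution lie in a whisker, both ways of evaluating it give their product. Otherwise both give the substitution in $\cO$ of the images under $\rho$. So $\cO^w$ is an operad and $\rho$ is a map of operads.

Finally, $\{1\}\to\{1\}\sqcup\cO(c;c)\to\cO^w(c;c)$ is a pushout of $\varnothing\to\cO(c;c)$ followed by a pushout of $\{0,1\}\subset I$. It is an h-cofibration.
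\end{proof}

\begin{thm}\label{criterion}
Let $f:\cO\to\cO'$ be a map of operads. The adjunction $f_!\dashv f^*$ is a Quillen equivalence between the $r$-model structures if and only if:
\begin{enumerate}[label={\rm(\alph*)}]
\item $f$ is a local $r$-equivalence, and
\item for each colour $d$ of $\cO'$, there are a colour $c$ of $\cO$ and operations $u\in\cO'(d;fc)$ and $v\in\cO'(fc;d)$ such that $v(u)$ is in the path component of $\id_d$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a) and (b). For a map $g$ of $\cO'$-flows, the actions of $u$ and $v$ exhibit each component of $g$ of colour $d$ as a retract up to homotopy of a component of colour $fc$. Hence $f^*$ reflects $r$-equivalences. If $\cO$ is well-pointed, we conclude by Theorem~\ref{unit} and Proposition~\ref{QE}, because $r$-cofibrant objects are h-cofibrant. In general, $\rho$ and $f\rho$ satisfy (a) and (b) and have a well-pointed source. So $\rho^*$ and $\rho^*f^*$ are right Quillen equivalences. Then so is $f^*$, by the two-out-of-three property \cite[Corollary~1.3.15]{Hovey}.

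Conversely, assume that $f_!\dashv f^*$ is a Quillen equivalence. Given colours $c_1,\dots,c_n$, let $G$ be the graph with states $0,\dots,n$ in which $\PP^{c_i}_{i-1,i}G$ is a point for each $i$ and all other spaces are empty. Trivial $r$-fibrations are bijective on states and have surjective components, so $FG$ is $r$-cofibrant. Thus $\eta_{FG}$ is an $r$-equivalence. Its component at $(0,n,c)$ is $\cO(c_1,\dots,c_n;c)\to\cO'(fc_1,\dots,fc_n;fc)$. This proves (a).

Given $d$, let $Y$ be the free $\cO'$-flow on one arrow of colour $d$ from $0$ to $1$. Then $\PP^e_{0,1}Y=\cO'(d;e)$, and the other spaces are empty. The composites $v(u)$, with $c\in C$, $u\in\cO'(d;fc)$ and $v\in\cO'(fc;e)$, form a sub-$\cO'$-flow $Y'$ of $Y$, with the $\Delta$-kelleyfication of the relative topology. One has $f^*Y'=f^*Y$. Let $X\to f^*Y$ be an $r$-cofibrant replacement. Its adjoint $f_!X\to Y$ is an $r$-equivalence, and it factors through $Y'$. So $Y'$ meets the path component of $\id_d$ in $\PP^d_{0,1}Y$. This proves (b).
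\end{proof}

The operad associated with the terminal category is the terminal operad, which has one colour and one operation in each arity $n\geq1$. Restriction along the map from $\cO_\cP$ to this operad is the functor $\MM:\Flow\to\cP\Flow$ of \cite[Section~10]{Moore1}, given by $\PP^\ell_{\alpha,\beta}\MM X=\PP_{\alpha,\beta}X$.

\begin{thm}\label{main}
Let $\cP$ be a nonempty small enriched semimonoidal category and let $r\in\{q,m,h\}$. The adjunction $\MM_!\dashv\MM$ is a Quillen equivalence between the $r$-model structures of $\cP\Flow$ and of $\Flow$ if and only if $\cP(\ell,\ell')\to\{0\}$ is an $r$-equivalence for all objects $\ell,\ell'$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{same} and Theorem~\ref{criterion}. Condition (b) holds because $\cP$ is nonempty. The spaces of operations of $\cO_\cP$ are exactly the spaces $\cP(\ell,\ell')$, so (a) is the stated condition.
\end{proof}

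\begin{exa}
Let $\cP(\ell,\ell')$ be the space of all continuous maps $[0,\ell]\to[0,\ell']$ taking $0$ to $0$ and $\ell$ to $\ell'$, with concatenation as tensor product. A map which crosses an interior value three times violates (R3). The spaces of maps are convex, so Theorem~\ref{main} gives a Quillen equivalence for each $r$.
\end{exa}

\begin{exa}\label{long}
A commutative monoid $S$ in $\Top$ is a strict enriched monoidal category with one object, in which both the composition and $\ot$ are the multiplication. It satisfies (R3) since $\phi=\phi\ot\id$. Take for $S$ the closed long ray with the operation $\max$. It is a Hausdorff manifold with boundary, hence an object of $\Top$. It is a classical example of a weakly contractible space which is not contractible. For this $\cP$, the adjunction $\MM_!\dashv\MM$ is a Quillen equivalence for $r=q$ and $r=m$, but not for $r=h$.
\end{exa}

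\section{An explicit h-cofibrant replacement}\label{sec-W}

From now on, $\cP$ is $\cG$ or $\cM$. For a flow $X$, write $\PP X=\coprod_{\alpha,\beta}\PP_{\alpha,\beta}X$, and let $X_n$ be the space of composable $n$-tuples of execution paths. A point of $X_n\p I^{n-1}$ is written as a \emph{word} $(x_1,t_1,x_2,\dots,t_{n-1},x_n)$.

\begin{defn}[after \cite{BV}]
The flow $WX$ has the same states as $X$. The space $\PP WX$ is the quotient of $\coprod_{n\geq1}X_n\p I^{n-1}$ by the relations
\[
(\dots,x_i,0,x_{i+1},\dots)\sim(\dots,x_i*x_{i+1},\dots).
\]
The composition law is $w*w'=(w,1,w')$. The \emph{length} of a word is $\lambda(w)=1+t_1+\dots+t_{n-1}$.
\end{defn}

Each point of $\PP WX$ has a unique \emph{reduced} representative, in which all $t_i$ are positive. The space $\PP WX$ is built by attaching successively the spaces $X_n\p I^{n-1}$ along the union of the faces $t_i=0$. By (T2), it carries the ordinary quotient topology. By cartesian closedness, the \emph{splicing} of words is a continuous map
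\[
\PP_{\alpha,\beta}WX\p I\p\PP_{\beta,\gamma}WX\longrightarrow\PP_{\alpha,\gamma}WX .
\]
The function $\lambda$ is continuous, and $\lambda(w*w')=\lambda(w)+\lambda(w')$. The map of flows $\epsilon:WX\to X$ given by $\epsilon(w)=x_1*\dots*x_n$ is an h-equivalence: shrinking all $t_i$ linearly to $0$ retracts $\PP_{\alpha,\beta}WX$ by deformation onto $\PP_{\alpha,\beta}X$.

\begin{prop}\label{Wcof}
The flow $WX$ is h-cofibrant.
\end{prop}

\begin{proof}
Let $p:E\to B$ be a trivial h-fibration of flows and let $g:WX\to B$. On states, $g$ has a unique lift. We construct by induction maps $k_n:X_n\p I^{n-1}\to\PP E$ lifting $g$ such that
\[
k_n(\dots,x_i,0,x_{i+1},\dots)=k_{n-1}(\dots,x_i*x_{i+1},\dots),\qquad k_n(w,1,w')=k_i(w)*k_{n-i}(w'),
\]
where $w$ has $i$ letters. These formulas prescribe $k_n$ on each face of the cube. They agree on the intersection of two faces, by the induction hypothesis and by associativity in $X$ and $E$. So they define a continuous lift on $X_n\p\partial I^{n-1}$, which is empty for $n=1$. The inclusion of this space in $X_n\p I^{n-1}$ is an h-cofibration, and the components of $p$ are trivial h-fibrations. Hence the lift extends. The maps $k_n$ define a map of flows $WX\to E$ lifting $g$.
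\end{proof}

\begin{defn}
The $\cP$-flow $\tW X$ has the same states as $X$, and
\[
\PP^\ell_{\alpha,\beta}\tW X=\{(w,\phi)\mid w\in\PP_{\alpha,\beta}WX,\ \phi\in\cP(\ell,\lambda(w))\}.
\]
This set is topologized by the bijection $(w,\phi)\mapsto(w,\phi/\lambda(w))$ onto $\PP_{\alpha,\beta}WX\p\cP(\ell,1)$. The structure maps are
\[
(w,\phi).\psi=(w,\phi\psi),\qquad(w,\phi)*(w',\phi')=(w*w',\phi\ot\phi').
\]
They are continuous because $\lambda$ is continuous and positive.
\end{defn}

\begin{prop}\label{tWcof}
The $\cP$-flow $\tW X$ is h-cofibrant, and $(w,\phi)\mapsto\epsilon(w)$ is an h-equivalence $\tW X\to\MM X$.
\end{prop}

\begin{proof}
The second assertion holds because $\cP(\ell,1)$ is contractible and $\epsilon$ is an h-equivalence.

Let $\nu_\ell\in\cP(1,\ell)$ be the isomorphism $t\mapsto\ell t$. With a $\cP$-flow $Y$, we associate a flow $\Lambda Y$ having the same states. Its execution paths from $\alpha$ to $\beta$ are the pairs $(\ell,y)$ with $y\in\PP^\ell_{\alpha,\beta}Y$. They are topologized by the bijection $(\ell,y)\mapsto(\ell,y.\nu_\ell)$ onto $(0,\infty)\p\PP^1_{\alpha,\beta}Y$. The composition law $(\ell,y)*(\ell',y')=(\ell+\ell',y*y')$ is associative. In the coordinates just given, it reads
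\[
(\ell,z),(\ell',z')\longmapsto\big(\ell+\ell',(z*z').\theta\big),\qquad\theta=(\nu_\ell^{-1}\ot\nu_{\ell'}^{-1})\nu_{\ell+\ell'}\in\cP(1,2).
\]
It is continuous since $\theta$ depends continuously on $(\ell,\ell')$.

A map $g:\tW X\to Y$ gives a map of flows $WX\to\Lambda Y$, namely $w\mapsto(\lambda(w),g(w,\id))$. Conversely, a map of flows of the form $w\mapsto(\lambda(w),y(w))$ gives the map of $\cP$-flows $(w,\phi)\mapsto y(w).\phi$. These constructions are mutually inverse. They respect continuity because $y(w).\phi=(y(w).\nu_{\lambda(w)}).(\phi/\lambda(w))$.

Now let $p$ be a trivial h-fibration of $\cP$-flows. The components of $\Lambda p$ are products of $(0,\infty)$ with components of $p$. So $\Lambda p$ is a trivial h-fibration, and it preserves the first coordinate. By Proposition~\ref{Wcof} and the correspondence above, every map from $\tW X$ lifts along $p$.
\end{proof}

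\section{The execution paths of the realization}\label{sec-N}

We recall the setting of \cite{Moore2,Moore3}. A \emph{$\cP$-multipointed $d$-space} $A$ consists of a space $|A|$, a subset $A^0$ of states, and a set of continuous paths $I\to|A|$, called execution paths. These paths begin and end at states. They are closed under precomposition by $\cP(1,1)$ and under concatenation rescaled to $I$. The maps are the continuous maps preserving states and execution paths. The resulting category is $\cP\dTop$.

Let $\PP^\ell_{\alpha,\beta}A$ be the set of execution paths from $\alpha$ to $\beta$, rescaled linearly to $[0,\ell]$, with the $\Delta$-kelleyfication of the compact-open topology. With the Moore composition, these spaces form a $\cP$-flow $\MM^\cP A$. We need two known facts.
\begin{itemize}[leftmargin=*]
\item The functor $\MM^\cP$ has a left adjoint $\MM^\cP_!$ \cite[Theorem~3]{Moore3}.
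\item For each $r$, the category $\cP\dTop$ has a model structure in which a map is a weak equivalence, or a fibration, exactly when its image under $\MM^\cP$ is an $r$-equivalence, or an $r$-fibration (\cite[Theorem~6.14]{QHM}; see also \cite[Section~5]{Directed} for $\cM$).
\end{itemize}
In particular, $\MM^\cP_!\dashv\MM^\cP$ is a Quillen adjunction for each $r$. We now compute its unit at $\tW X$.

Consider the pairs $(w,a)$ with $w\in\PP WX$ and $0\leq a\leq\lambda(w)$, topologized as $\PP WX\p I$ by means of the coordinate $a/\lambda(w)$. Let $|NX|$ be the quotient of the disjoint union of this space and of the discrete space $X^0$ by the relations
\begin{equation}\label{rel}
\begin{gathered}
(w,0)\sim\alpha,\qquad(w,\lambda(w))\sim\beta\qquad\text{for }w\in\PP_{\alpha,\beta}WX,\\
(w*w',a)\sim(w,a),\qquad(w*w',\lambda(w)+a')\sim(w',a'),
\end{gathered}
\end{equation}
where $0\leq a\leq\lambda(w)$ and $0\leq a'\leq\lambda(w')$. The class of $(w,a)$ is written $[w,a]$.

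Cutting the reduced representative of $w$ at the coordinates equal to $1$ gives the unique factorization $w=w_1*\dots*w_k$ into indecomposable elements. Put $b_j=\lambda(w_1)+\dots+\lambda(w_j)$ and $b_0=0$. The \emph{normal form} of $(w,a)$ is $(w_j,a-b_{j-1})$ if $b_{j-1}<a<b_j$, and the corresponding state if $a=b_j$. It is equivalent to $(w,a)$ and invariant under \eqref{rel}. So each point of $|NX|$ is, in a unique way, either a state or a class $[w,a]$ with $w$ indecomposable and $0<a<\lambda(w)$.

It follows that $|NX|$ is obtained from $X^0$ by attaching successively the spaces $X_n\p I^{n-1}\p I=X_n\p I^n$ along $X_n\p\partial I^n$. Indeed, the points off the boundary are the normal forms with $n$ letters. The boundary is covered by finitely many closed pieces, on each of which one relation gives a continuous map to the states or to shorter words. By (T2), $|NX|$ with the ordinary quotient topology belongs to $\Top$.

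For $\phi\in\cP(\ell,\lambda(w))$, put $\gamma_{w,\phi}(t)=[w,\phi(t)]$. Then
\[
\gamma_{w,\phi}\psi=\gamma_{w,\phi\psi},\qquad\gamma_{w,\phi}*\gamma_{w',\phi'}=\gamma_{w*w',\phi\ot\phi'}.
\]
Hence the paths $\gamma_{w,\phi}$ with $\ell=1$ are the execution paths of a $\cP$-multipointed $d$-space $NX$ with set of states $X^0$, and $(w,\phi)\mapsto\gamma_{w,\phi}$ is a map of $\cP$-flows
\[
\Gamma:\tW X\longrightarrow\MM^\cP NX .
\]

\begin{prop}\label{Nadj}
There is an isomorphism $\MM^\cP_!\tW X\cong NX$ under which the unit is $\Gamma$.
\end{prop}

\begin{proof}
Let $g:\tW X\to\MM^\cP A$. A map $\bar g:NX\to A$ such that $\MM^\cP(\bar g)\Gamma=g$ must agree with $g$ on states and satisfy
\[
\bar g[w,a]=g(w,\id)(a)=g(w,\nu_{\lambda(w)})\big(a/\lambda(w)\big).
\]
The last expression is continuous in $(w,a)$. The middle one respects \eqref{rel}, because $g$ preserves endpoints and composition. Finally, $\bar g\gamma_{w,\phi}=g(w,\phi)$, because $g$ commutes with reparametrization. So $\bar g$ exists and is unique.
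\end{proof}

We want to recover $w$ and $\phi$ continuously from $\gamma_{w,\phi}$. The \emph{marks} of a word $w=(x_1,t_1,\dots,x_n)$ are the real numbers
\[
p_i=\tfrac12+t_1+\dots+t_{i-1}\qquad(1\leq i\leq n).
\]
One can picture the letter $x_i$ as sitting at the point $p_i$ of $[0,\lambda(w)]$. The first mark is $\frac12$ and the last one is $\lambda(w)-\frac12$. The set of marks only depends on the class of $w$ in $\PP WX$. We also put $p_0=-\frac12$ and $p_{n+1}=\lambda(w)+\frac12$; these two numbers are not marks.

\begin{nota}
Let $U_0\subset|NX|$ consist of the states and of the classes $[w,a]$ such that $a$ is not a mark of $w$. Put $\xi_0=0$ on states, and
\[
\xi_0[w,a]=a-\tfrac12(p_i+p_{i+1})\qquad\text{if }p_i<a<p_{i+1},\ 0\leq i\leq n.
\]
For $0<\delta<\frac12$, let $U_\delta$ consist of the classes $[w,a]$ such that the open interval $(a-\delta,a+\delta)$ contains a mark and neither of its ends is a mark. If $i,\dots,j$ are the indices of the marks in this interval, put
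\[
\xi_\delta[w,a]=a-p_i,\qquad\kappa_\delta[w,a]=(x_i,t_i,\dots,t_{j-1},x_j)\in\PP WX .
\]
\end{nota}

\begin{lem}\label{charts}
The sets $U_\delta$, for $0\leq\delta<\frac12$, form an open cover of $|NX|$. The maps $\xi_\delta$ and $\kappa_\delta$ are well defined and continuous. For fixed $w$, the function $a\mapsto\xi_\delta[w,a]-a$ is locally constant on its domain.
\end{lem}

\begin{proof}
None of the definitions is affected by replacing $x_i,0,x_{i+1}$ with $x_i*x_{i+1}$. We check invariance under \eqref{rel}. If $a$ is $0$ or $\lambda(w)$, there is no mark at distance less than $\frac12$ from $a$, and the formula for $\xi_0$ gives $0$. The marks of $w*w'$ are those of $w$, followed by those of $w'$ translated by $\lambda(w)$. The first of the latter is $\lambda(w)+\frac12$, which is the number $p_{n+1}$ attached to $w$. It is at distance at least $\frac12$ from any $a\leq\lambda(w)$. So all definitions agree on $(w*w',a)$ and $(w,a)$. The last relation is symmetric to this one.

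The inverse image of $U_\delta$ in $X_n\p I^{n-1}\p I$ is defined by open conditions on the continuous functions $p_i-a$. The indices occurring in the formulas are locally constant on it. Thus $U_\delta$ is open, and the formulas are continuous on its inverse image. A quotient map remains a quotient map over an open subset, so $\xi_\delta$ and $\kappa_\delta$ are continuous. The last assertion also follows from the local constancy of the indices. Finally, if $a$ is a mark of $w$, then $[w,a]\in U_\delta$ for all small $\delta>0$.
\end{proof}

\begin{thm}\label{iso}
For every flow $X$, the map $\Gamma:\tW X\to\MM^\cP NX$ is an isomorphism.
\end{thm}

\begin{proof}
All objects of $\cP$ are isomorphic, so it suffices to consider the components of length $1$. They are continuous and surjective.

\emph{Injectivity.} Let $\gamma=\gamma_{w,\phi}$, with $w=w_1*\dots*w_k$ and $b_0,\dots,b_k$ as above. The connected components of $\gamma^{-1}(|NX|\setminus X^0)$ are, in order, the $k$ nonempty intervals on which $b_{j-1}<\phi<b_j$. On the $j$-th one, the normal form of $\gamma(t)$ is $(w_j,\phi(t)-b_{j-1})$. So $\gamma$ determines the $w_j$, the $b_j$, and the values of $\phi$ on these intervals. At any other $t$, one has $\phi(t)=b_j$, where $j$ is the number of these intervals to the left of $t$.

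By (T1), it remains to prove the following. If $\gamma_s=\gamma_{w_s,\phi_s}$, for $s\in I$, is a family such that $(s,t)\mapsto\gamma_s(t)$ is continuous, then $(s,t)\mapsto\phi_s(t)$ and $s\mapsto w_s$ are continuous. We work near a given $s_0\in I$.

\emph{Continuity of $\phi_s$.} Choose $0=\tau_0<\dots<\tau_m=1$ and $\delta_1,\dots,\delta_m$ such that $\gamma_{s_0}([\tau_{j-1},\tau_j])\subset U_{\delta_j}$ for all $j$. By compactness, the same inclusions hold for all $s$ near $s_0$. The set $\phi_s([\tau_{j-1},\tau_j])$ is an interval, so Lemma~\ref{charts} gives
\[
\phi_s(t)=\phi_s(\tau_{j-1})+\xi_{\delta_j}(\gamma_s(t))-\xi_{\delta_j}(\gamma_s(\tau_{j-1}))\qquad(\tau_{j-1}\leq t\leq\tau_j).
\]
Since $\phi_s(0)=0$, joint continuity in $(s,t)$ follows by induction on $j$.

\emph{Continuity of $w_s$.} Let $q_1<\dots<q_n$ be the distinct marks of $w_{s_0}$. Choose times $\sigma_j$ with $\phi_{s_0}(\sigma_j)=q_j$. Choose $0<\delta<\frac12$ such that $3\delta<q_{j+1}-q_j$ for all $j<n$. The set
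\[
K=\{t\in I\mid\ |\phi_{s_0}(t)-q_j|\geq\delta/2\text{ for all }j\}
\]
is compact. The conditions
\[
\gamma_s(K)\subset U_0,\qquad\gamma_s(\sigma_j)\in U_\delta\text{ for all }j,\qquad\sup_t|\phi_s(t)-\phi_{s_0}(t)|<\delta/4
\]
hold for $s=s_0$. They therefore hold on a connected neighbourhood $S$ of $s_0$.

Let $s\in S$, and let $J_j(s)$ be the open interval of centre $\phi_s(\sigma_j)$ and radius $\delta$. Consecutive centres are more than $3\delta-\delta/2$ apart. So these intervals are disjoint and in increasing order. Each of them contains a mark of $w_s$, by the second condition. Moreover, they contain all marks of $w_s$. Indeed, $\phi_s$ is onto, so a mark is of the form $\phi_s(t)$. Then $\gamma_s(t)\notin U_0$, hence $t\notin K$, hence $|\phi_{s_0}(t)-q_j|<\delta/2$ for some $j$. This gives
\[
|\phi_s(t)-\phi_s(\sigma_j)|<\delta/4+\delta/2+\delta/4=\delta .
\]

The subword of $w_s$ whose marks lie in $J_j(s)$ is $v_j(s)=\kappa_\delta(\gamma_s(\sigma_j))$. The first of these marks is $u_j(s)=\phi_s(\sigma_j)-\xi_\delta(\gamma_s(\sigma_j))$, and the last one is $u_j(s)+\lambda(v_j(s))-1$. Consequently,
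\[
w_s=\big(v_1(s),g_1(s),v_2(s),\dots,g_{n-1}(s),v_n(s)\big),
\]
where $g_j(s)=u_{j+1}(s)-u_j(s)-\lambda(v_j(s))+1$. The number $g_j(s)$ is the distance between two consecutive marks, so it belongs to $I$. The functions $v_j$ and $g_j$ are continuous on $S$, by Lemma~\ref{charts} and the previous step. Since splicing is continuous, so is $s\mapsto w_s$.
\end{proof}

\section{Comparison of flows and multipointed $d$-spaces}\label{sec-dspace}

\begin{thm}\label{dspace}
Let $\cP$ be $\cG$ or $\cM$, and let $r\in\{q,m,h\}$. The functors
\[
\cP\dTop\xrightarrow{\ \MM^{\cP}\ }\cP\Flow\xleftarrow{\ \MM\ }\Flow
\]
are right Quillen equivalences between the $r$-model structures.
\end{thm}

The new case is $r=h$. The proof covers the other two at the same time.

\begin{proof}
The assertion about $\MM$ is a case of Theorem~\ref{main}. The functor $\MM^\cP$ reflects weak equivalences by definition. By Propositions~\ref{QE} and~\ref{model}, it suffices to show that the unit $\zeta_Y:Y\to\MM^\cP\MM^\cP_!Y$ is an h-equivalence for every h-cofibrant $\cP$-flow $Y$.

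Put $X=\MM_!Y$. By Theorem~\ref{main} and Proposition~\ref{tWcof}, there are h-equivalences
\[
Y\longrightarrow\MM X\longleftarrow\tW X .
\]
Both $Y$ and $\tW X$ are cofibrant and fibrant in the h-model structure. So there is an h-equivalence $u:Y\to\tW X$. By Ken Brown's lemma, $\MM^\cP_!u$ is an h-equivalence, and hence so is $\MM^\cP\MM^\cP_!u$. We have
\[
(\MM^\cP\MM^\cP_!u)\,\zeta_Y=\zeta_{\tW X}\,u ,
\]
and $\zeta_{\tW X}$ is an isomorphism by Proposition~\ref{Nadj} and Theorem~\ref{iso}. The two-out-of-three property completes the proof.
\end{proof}

\begin{cor}\label{trace}
Let $A$ be an h-cofibrant $\cP$-multipointed $d$-space and let $\alpha,\beta\in A^0$. The map from $\PP^1_{\alpha,\beta}A$ to its quotient in $\Top$ by the relations $\gamma\sim\gamma\phi$, for $\phi\in\cP(1,1)$, is a homotopy equivalence.
\end{cor}

\begin{proof}
By \cite[Proposition~10.6 and Theorem~10.7]{Moore1}, the functor $\MM_!$ replaces each presheaf of execution paths by its colimit. All objects of $\cP$ being isomorphic, the map in the statement is a component of the unit $\MM^\cP A\to\MM\MM_!\MM^\cP A$.

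Let $Y\to\MM^\cP A$ be an h-cofibrant replacement and let $X=\MM_!Y$. Theorem~\ref{dspace} and its proof give h-equivalences $A\leftarrow\MM^\cP_!Y\to NX$ between cofibrant and fibrant objects. So there are maps $s:A\to NX$ and $e:NX\to A$ such that $es$ is homotopic to $\id_A$ in the model categorical sense.

Let $A'$ be the multipointed $d$-space with underlying space $\TOP(I,|A|)$, whose states are the constant maps at states of $A$, and whose execution paths are the transposes of the continuous paths in the spaces $\PP^1_{\alpha',\beta'}A$. Then $\MM^\cP A'\cong\{I,\MM^\cP A\}$, so $A'$ is a path object for $A$. Since $A$ is cofibrant and fibrant, the homotopy can be realized by a map $A\to A'$ \cite[Corollary~1.2.6]{Hovey}. Applying $\MM^\cP$ shows that $\MM^\cP A$ is dominated by $\MM^\cP NX\cong\tW X$. The unit of $\MM_!\dashv\MM$ is an h-equivalence at $\tW X$, by Proposition~\ref{tWcof} and Theorem~\ref{main}. By Lemma~\ref{dom}, it is an h-equivalence at $\MM^\cP A$.
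\end{proof}

\end{document}
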